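\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Optimal angle conditions for the well-posedness of 2D compressible MHD equations in domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
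\maketitle

\begin{abstract}
The two-dimensional compressible ideal magnetohydrodynamic equations are considered in a curvilinear polygon with convex corners and an impermeable, perfectly conducting wall. Guo and Wang solved this problem in the anisotropic spaces $H^m_*$ for $m\ge8$ and angles below $\pi/[m/2]\le\pi/4$, with finitely many angles excluded. We prove that compatible $H^4$ data generate a unique classical solution whenever no angle exceeds $\pi/2$. If one angle is obtuse, some smooth compatible data have no Lipschitz solution. For every $m\ge4$ we also determine the angles for which classical solutions in $H^m_*$ always exist: these are all angles below $\pi/[m/2]$, together with the right angle when $m\le7$. The proof uses a singular corner weight that is propagated for every derivative except the highest time derivative.
\end{abstract}

\tableofcontents

\section{Introduction}

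Let $\Omega\subset\R^2$ be a bounded domain with finitely many corners. We consider in $\{t>0,\ x\in\Omega\}$ the compressible ideal magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\begin{cases}
\kappa(\partial_t+u\cdot\nabla)p+\dv u=0,\\
\rho(\partial_t+u\cdot\nabla)u+\nabla(p+\frac12|b|^2)-b\cdot\nabla b=0,\\
(\partial_t+u\cdot\nabla)b-b\cdot\nabla u+b\dv u=0,\\
(\partial_t+u\cdot\nabla)s=0,\qquad \dv b=0,
\end{cases}
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{ibc}
(u,b,p,s)|_{t=0}=(u_0,b_0,p_0,s_0),\qquad u\cdot\nu=b\cdot\nu=0\ \text{ on the smooth part of }\partial\Omega .
\end{equation}
The unknowns are the velocity, the magnetic field, the pressure and the entropy, and $\nu$ is the outer normal. The density $\rho(p,s)>0$ is smooth on an open set $\mathcal V\subset\R^2$, and $\kappa=\partial_p\rho/\rho>0$. Solutions are understood to be continuous on $[0,T]\times\overline\Omega$, with $(p,s)\in\mathcal V$.

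Even at a smooth wall the linearized problem loses normal regularity in the usual Sobolev spaces \cite{OS}. Yanagisawa and Matsumura \cite{YM} and Secchi \cite{Se} therefore worked in the anisotropic spaces of Chen \cite{Ch}, where a normal derivative counts as two tangential ones. In domains with corners, Godin \cite{Go} solved the compressible Euler equations under smallness conditions on the angles. Secchi \cite{Se2} treated MHD in a quarter space by reflection, for data with additional symmetry conditions and a magnetic field transversal to one face. For the incompressible Euler equations in a sector, the sharp regularity thresholds were recently found by Choi \cite{Choi} in H\"older spaces and by Guo \cite{Guo} in Sobolev spaces.

The closest result to ours, and the only one we know for \eqref{MHD}--\eqref{ibc} in curvilinear polygons, is due to Guo and Wang \cite[Theorem 1.1]{GW}. They obtain a unique local solution in $\bigcap_{k\le m}W^{k,\infty}(0,T;H^{m-k}_*)$ from compatible $H^m$ data if $\Omega$ is simply connected and its angles $\omega_n$ satisfy
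\begin{equation}\label{old}
m\ge8,\qquad \omega_n\in\Big(0,\frac{\pi}{[m/2]}\Big)\setminus\Big\{\frac{\pi}{[m/2]+1},\dots,\frac\pi m\Big\}.
\end{equation}
Every angle must thus be less than $\pi/4$, which excludes all polygons with straight sides. Our aim is to replace \eqref{old} by the optimal condition on the angles.

\begin{nota}
The set $\Omega$ is bounded, open and connected, but need not be simply connected. Its closure is covered by finitely many $C^\infty$ charts $y=(y_1,y_2)$ of the plane. In each of them $\Omega$ is the whole chart, or $\{y_1>0\}$, or $\{y_1>0,\ y_2>0\}$. The angles at the corners are $\omega_n\in(0,\pi)$. The \emph{sides} are the components of the boundary with the corners removed, and $r(x)$ is the distance to the set of corners ($r=1$ if there are none). A vector field $v$ is \emph{tangential} if $v\cdot\nu=0$ on the sides.
\end{nota}

\begin{defn}
In the three kinds of charts take, respectively, the fields
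\[
\partial_{y_1},\ \partial_{y_2};\qquad y_1\partial_{y_1},\ \partial_{y_2};\qquad y_1\partial_{y_1},\ y_2\partial_{y_2}.
\]
Multiplying them by a partition of unity $\{\varphi_\ell\}$ gives tangential fields $X_1,\dots,X_M$. Put $X_0=\partial_t$. For a word $\alpha$ of length $|\alpha|$ in the letters $0,\dots,M$, let $X^\alpha$ be the corresponding product. Nonzero letters are called \emph{spatial}, and $\partial^\beta$ denotes an ordinary spatial derivative. We set
\[
\cY^m_*=\{f:\ \partial^\beta X^\alpha f\in L^\infty(0,T;L^2(\Omega))\text{ for }|\alpha|+2|\beta|\le m\}.
\]
This is the solution class of \cite{GW} quoted above.
\end{defn}

The equations determine $u_{(j)}=\partial_t^ju|_{t=0}$ from the data. Data in $H^m(\Omega)$ are called \emph{compatible} if $(p_0,s_0)(\overline\Omega)\subset\mathcal V$, $\dv b_0=0$, and $b_0,u_{(0)},\dots,u_{(m-1)}$ are tangential. Define the decreasing sets of angles
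\[
\cA_2=(0,\pi/2],\qquad \cA_3=(0,\pi/3)\cup\{\pi/2\},\qquad \cA_k=(0,\pi/k)\quad(k\ge4).
\]

\begin{theorem}\label{main}
Let $m\ge4$ and $K\ge2$ be integers, and let all angles belong to $\cA_K$. For compatible data in $H^m(\Omega)$, the problem \eqref{MHD}--\eqref{ibc} has a solution in $C^1([0,T]\times\overline\Omega)$, for some $T>0$, such that
\begin{equation}\label{reg}
\partial^\beta X^\alpha(u,b,p,s)\in L^\infty(0,T;L^2(\Omega))\qquad\text{for }|\alpha|+\tfrac32|\beta|\le m,\quad |\beta|\le K .
\end{equation}
It is unique among Lipschitz solutions and among solutions in $\cY^4_*$. The time $T$ is uniform for data bounded in $H^m$ with $(p_0,s_0)$ in a fixed compact subset of $\mathcal V$. In particular:
\begin{enumerate}
\item[(1)] a classical solution exists for all compatible $H^4$ data if every $\omega_n\le\pi/2$;
\item[(2)] the solution belongs to $\cY^m_*$ if every $\omega_n\in\cA_{[m/2]}$.
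\end{enumerate}
\end{theorem}

For the converse, fix $(\bar p,\bar s)\in\mathcal V$. Let $\mathcal F$ be the Fr\'echet space of all $\phi=(u_0,A,p',s')\in C^\infty(\overline\Omega)$ vanishing to infinite order on $\partial\Omega$. For $\phi$ near $0$, the data $(u_0,\nabla^\perp A,\bar p+p',\bar s+s')$ are compatible for every $m$.

\begin{theorem}\label{sharp}
(1) If $\Omega$ has an angle larger than $\pi/2$, then the $\phi\in\mathcal F$ for which a Lipschitz solution exists on some time interval form a meagre set.

(2) Let $k\ge2$ and $\omega\in\cA_k\setminus\cA_{k+1}$. There is a domain with a single corner, of angle $\omega$, in which the same holds for Lipschitz solutions belonging to $L^\infty(0,T;H^{k+1})$. If $\pi/\omega\notin\mathbb N$, this is true in every domain whose angles lie in $\cA_k$ and include $\omega$.
\end{theorem}

Since $\cY^m_*\subset L^\infty(0,T;H^{[m/2]})$, the two theorems give the following classification.

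\begin{coro}
Let $m\ge4$ and $0<\omega<\pi$. A local Lipschitz solution in $\cY^m_*$ exists for all compatible $H^m$ data, in all domains whose angles equal $\omega$, if and only if $\omega\in\cA_{[m/2]}$. For $m\ge6$ the word ``Lipschitz'' is redundant.
\end{coro}

\begin{remark}[Angle assumptions]
The sets $\cA_k$, $k\ge3$, also describe the persistence of $H^k$ regularity for incompressible Euler flows in a sector \cite{Guo}. That paper also uses the vanishing of the vorticity at a right corner. Counterexamples for the linear acoustic system with a source term are given in \cite[Remark 1.3]{GW}. Theorem \ref{sharp} concerns the unforced nonlinear problem.
\end{remark}

\begin{remark}[Scope]
We do not treat $H^3$ data, and we do not exclude non-Lipschitz solutions at obtuse corners. When $\pi/\omega$ is an integer, Theorem \ref{sharp}(2) provides one domain, with a curved side, and makes no claim about the others.
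\end{remark}

Let us describe the proof. From \cite{GW} we take the tangential fields and the form of the linearized problem. We also use the transport system for the vorticity and the current derived there, following Wang and Zhang \cite{WZ}. Three further ingredients are needed.

First, angles just below $\pi/2$ allow little more than $H^2$ regularity, which does not give a Lipschitz bound. A weight $r^{-\sigma}$ with small $\sigma>0$, combined with tangential regularity, does give one. Second, we propagate this weight for all derivatives except $\partial_t^m$. In the vorticity system the missing derivative is always multiplied by the magnetic field, which vanishes at the corners. The weighted estimate rests on the identity \eqref{cartan}, which also yields the factor $\frac32$ in \eqref{reg}. Third, we start the iteration at a small positive time from an approximate solution. This avoids approximating the data by data with more compatibility conditions, the step responsible for the excluded angles in \eqref{old}.

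Section 2 contains the a priori estimates, and Section 3 solves the linearized problem. Theorems \ref{main} and \ref{sharp} are proved in Sections 4 and 5. The Appendix treats the div-curl system.

We use the following notation.
\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$, and $\tn f_l=\sum_{j\le l}\|\partial_t^jf\|_{H^{l-j}}$.
\item $v\wedge w=v_1w_2-v_2w_1$, $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\nabla\wedge v$.
\item $\{v,w\}=\curl(v\cdot\nabla w)-v\cdot\nabla\curl w=\partial_1v\cdot\nabla w_2-\partial_2v\cdot\nabla w_1$.
\item $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.
\end{itemize}

\section{A priori estimates for the linearized MHD equations}

In Sections 2--4 the hypotheses of Theorem \ref{main} are in force. Time ranges over $I=[t_0,T]\subset[0,1]$, and $\sigma$ is fixed with
\begin{equation}\label{sigma}
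0<\sigma<\tfrac14,\qquad K+\sigma<\pi/\omega_n\quad\text{at every acute corner}.
\end{equation}

\subsection{Preliminaries}
\subsubsection{Properties of the weighted anisotropic spaces}

Put $|f|_\sigma=\|r^{-\sigma}f\|$ and $\|f\|_{H^k_\sigma}=\sum_{|\beta|\le k}|\partial^\beta f|_\sigma$. For any $0<\sigma<1$, Hardy's inequality gives $H^1\subset H^0_\sigma$. It also shows that near a corner every $f\in H^k_\sigma$ decomposes continuously as
\begin{equation}\label{hardy}
f=P+g,\qquad P\text{ a polynomial of degree}\le k-1,\qquad r^{|\beta|-k-\sigma}\partial^\beta g\in L^2\quad(|\beta|\le k).
\end{equation}

A Lipschitz tangential field $Y$ vanishes at the corners. Dividing its normal components in the charts by $y_1$ or $y_2$, we can write $Y=\sum_{i\ge1}V_iX_i$ with bounded $V_i$. Hence
\begin{equation}\label{tang}
|Y|\le Cr\|Y\|_{W^{1,\infty}},\qquad |Y\cdot\nabla f|\le C\|Y\|_{W^{1,\infty}}\sum_{i\ge1}|X_if| .
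\end{equation}
If all $X^\alpha Y$ are Lipschitz, then all $X^\alpha V_i$ are bounded, since $y_1\partial_{y_1}(f/y_1)=(y_1\partial_{y_1}f-f)/y_1$.

The Leibniz rule takes the form
\begin{equation}\label{leib}
\partial^\beta X^\alpha(Y\cdot\nabla f)=\sum\partial^{\beta'}Y_{\alpha'}\cdot\nabla\partial^{\beta''}X^{\alpha''}f,
\end{equation}
where the sum runs over all ways of distributing the derivatives. Here $Y_{\alpha'}$ is the iterated commutator of $Y$ with the letters of $\alpha'$. It is tangential, and it is a combination with smooth coefficients of the $X^\gamma Y$, where $\gamma$ is a subword of $\alpha'$.

\begin{nota}
The derivative $\partial^\beta X^\alpha$ has \emph{order} $|\beta|$ and \emph{degree} $|\alpha|+\frac32|\beta|$. Let
\[
\|f\|_{\mu,k}=\sum_{\text{degree}\le\mu,\ \text{order}\le k}|\partial^\beta X^\alpha f|_\sigma,\qquad \|f\|_\mu=\|f\|_{\mu,K},\qquad \|f\|_\sharp=\|f\|_{m-\frac32,K-1}.
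\]
For integer $\mu$, define $\|f\|^*_\mu$ by replacing $|\partial_t^\mu f|_\sigma$ with $\|\partial_t^\mu f\|$ in $\|f\|_\mu$. A derivative of degree $\le m$ and order $\le K$ is \emph{good} if its degree is $\le m-\frac32$ and its order is $\le K-1$. Otherwise it is \emph{bad}. Our energies are
\[
E(f)=\|f\|_m^*,\qquad E'(f)=\|f\|_{m-1,0}+\sum_{\rm good}\|\partial^\beta X^\alpha f\|_{L^\infty},
\]
and $\bar E,\bar E'$ are their suprema over $I$. Finally, $\cS^k$ is the class of $f$ such that $\sup_I\|f\|_{\mu,k}<\infty$ for every $\mu$.
\end{nota}

Since $[X_i,\partial_j]$ is a smooth spatial vector field, reordering the derivatives gives equivalent norms. From $|X_if|\le Cr|\nabla f|$ for $i\ge1$ and $H^1\subset H^0_\sigma$ we get
\begin{equation}\label{iso}
E(f)\le C\tn f_m,\qquad \|f\|^*_{m-1}+\|f\|_\sharp\le C\tn f_{m-1}.
\end{equation}

\begin{lemma}\label{emb}
For $k=1,2$ let $N_k(f)=\|f\|_{H^k_\sigma}+\sum\|X^\alpha f\|$, the sum being over spatial words of length $\le k+1$. The set $\{N_k\le1\}$ is relatively compact in $C^{k-1}(\overline\Omega)$.
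\end{lemma}

\begin{proof}
Near a point of a side, cut $f$ off and extend it to $y_1<0$ by $3f(-y_1,y_2)-2f(-2y_1,y_2)$. For $0<\theta\le1$ put
\[
w(\xi)=\langle\xi\rangle^k\big(1+|\xi_2|^{k+1}\langle\xi\rangle^{-k}\big)^\theta .
\]
On the circle $|\xi|=R\ge1$, the arcs $|\xi_2|\le R^{3/4}$ have relative length $O(R^{-1/4})$, and elsewhere $w\ge cR^{k+\theta/4}$. Thus $\langle\xi\rangle^{k-1}/w\in L^2(\R^2)$. Fourier inversion and H\"older's inequality give equicontinuity of $\nabla^{k-1}f$ and the local bound
\[
\|\nabla^{k-1}f\|_{L^\infty}\le C\|f\|_{H^k}^{1-\theta}\Big(\|f\|_{H^k}+\sum\|X^\alpha f\|\Big)^\theta .
\]
The same holds in the interior.

In a corner chart use \eqref{hardy}, and apply this bound to $g(\eta y)$ on $|y|\sim1$. The fields $y_i\partial_{y_i}$ are dilation invariant, so the two norms on the right are $O(\eta^{k-1+\sigma})$ and $O(\eta^{-1})$. Hence $|\nabla^{k-1}g|\le Cr^{\sigma-\theta(k+\sigma)}$. For small $\theta$ this gives boundedness and equicontinuity at the corner.
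\end{proof}

In particular, functions in $\cS^k$ are smooth in $I\times\Omega$. If $k\ge1$, their derivatives of order $\le k-1$ are continuous on $I\times\overline\Omega$, and $\cS^k$ is stable under products and smooth functions.

\begin{lemma}\label{small}
We have $E'(f)\le CE(f)$. If $f$ vanishes near $t=t_0$, then $\bar E'(f)\le\delta_T\bar E(f)$, where $\delta_T\to0$ as $T\to0$, uniformly in $f$ and $t_0$.
\end{lemma}

\begin{proof}
A good derivative of $f$ is either $g=X^\alpha f$ with $|\alpha|\le m-2$, or a component of $\nabla g$, where $g$ has degree $\le m-3$ and order $\le K-2$. In these two cases $N_k(g)\le CE(f)$ with $k=1$ and $k=2$, respectively. This proves the first claim.

For the second, let $\bar E(f)=1$. By compactness, $\|g\|_{C^{k-1}}\le\eta+C_\eta\|g\|\le\eta+C_\eta T$ for every $\eta>0$. Integration in time gives $|X^\alpha f|_\sigma\le T$ for $|\alpha|\le m-1$, unless $X^\alpha=\partial_t^{m-1}$. For this last derivative, extend the bounded function $g=\partial_t^{m-2}f$ by zero to the past. Taylor's formula with step $h=\eta^{1/2}$ gives
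\[
\|\partial_tg\|_{L^2(r<\eta)}\le 2h^{-1}\sup_t\|g\|_{L^2(r<\eta)}+h\sup_t\|\partial_t^2g\|\le C\eta^{1/2}.
\]
Also $\|\partial_tg\|\le T$. Summing over dyadic $\eta$, we find $|\partial_tg|_\sigma\le C\sum\eta^{-\sigma}\min(\eta^{1/2},T)\le CT^{1-2\sigma}$.
\end{proof}

From now on the unknown is $z=(u,b,q,s)$, where $q=p+\frac12|b|^2$. A \emph{background state} $Z$ has $\bar E(Z)<\infty$, has tangential velocity $U$ and magnetic field $B$, and takes values in a compact subset $\mathcal K$ of $\{z:(q-\frac12|b|^2,s)\in\mathcal V\}$. We write $D=\partial_t+U\cdot\nabla$ and use these conventions:
\begin{itemize}
\item $C_1$ denotes constants that depend on $Z$ only through $\mathcal K$ and a bound for $\bar E'(Z)$. Constants $C_2$ may also depend on a bound for $\bar E(Z)$.
\item $c$ denotes smooth functions of $(x,Z)$, and $Y$ denotes fields $cU+c'B$ with scalar $c,c'$ of this kind.
\item $Q(f)$ denotes finite sums of terms $c\,f'$ and $c\,Z'f'$. Here $f'$ is a component of $f$ or $\partial_{t,x}f$, and $Z'$ is a component of $\partial_{t,x}Z$.
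\end{itemize}

\begin{lemma}\label{prod}
(1) $E'(c)\le C_1$, $E(c)\le C_2$, $\|cf\|_\sharp\le C_1\|f\|_\sharp$, and $E(cf)+\|Q(f)\|_\sharp\le C_2E(f)$.

(2) For integers $0\le\mu\le m-1$, $\ \|cf\|^*_\mu+\|Bf\|_\mu\le C_2\|f\|^*_\mu$.

(3) For integers $2\le\mu\le m$, $\ \|Y\cdot\nabla f\|_{\mu-1}+\|Df\|^*_{\mu-1}\le C_2\|f\|^*_\mu$.
\end{lemma}

\begin{proof}
(1) A bad derivative has degree $\ge m-1$ or order $K$. In both cases its degree is $\ge3$. Two bad derivatives therefore have total degree $\ge m+2$ or total order $2K\ge K+2$. In the products to be estimated, each factor has degree $\le m$ and order $\le K$, the total degree is $\le m+\frac32$, and the total order is $\le K+1$. So at most one factor is bad, and we estimate the others in $L^\infty$. A factor $\partial_t^m$ occurs only in $\partial_t^mc$ and $\partial_t^m(cf)$, where no weight is required. The two bounds with $C_1$ involve only derivatives of $Z$ that occur in $E'(Z)$.

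(2) Terms in which a good derivative falls on the coefficient are estimated directly. The derivative $\partial_t^\mu f$ occurs only with the undifferentiated coefficient, and $|B|\le C_1r$ supplies its weight in $\|Bf\|_\mu$. If a bad derivative falls on the coefficient, that factor lies in $H^0_\sigma$. The other factor is then $X^{\alpha''}f$ with $|\alpha''|\le\mu-3$, and it is bounded by Lemma \ref{emb} with $k=1$.

(3) Use \eqref{leib}. If $\beta'=0$ and $|\alpha'|\le m-3$, then $Y_{\alpha'}$ is Lipschitz and \eqref{tang} applies. Otherwise the factor containing $f$ has degree $\le\mu-1$ and order $\le K$, because $|\alpha'|\ge m-2$ forces $\beta=0$. This suffices if the derivative on $Y$ is good. If it is bad, the other factor is $\nabla X^{\alpha''}f$ with $|\alpha''|\le\mu-4$, and it is bounded by Lemma \ref{emb} with $k=2$.
\end{proof}

\subsubsection{Lie derivatives and the div-curl system}

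For any two plane vector fields, a direct computation gives
\begin{equation}\label{cartan}
\cL_Xv:=X\cdot\nabla v-v\cdot\nabla X+(\dv X)v=(\dv v)X+\nabla^\perp(X\wedge v).
\end{equation}
This is Cartan's formula for the flux form of $v$. It implies
\begin{equation}\label{divcurlL}
\begin{aligned}
\dv\cL_Xv&=(X\cdot\nabla+\dv X)\dv v,\\
\curl\cL_Xv&=(X\cdot\nabla+\dv X)\curl v+\{X,v\}-\{v,X\}-v\cdot\nabla\curl X+\nabla\dv X\wedge v .
\end{aligned}
\end{equation}
Put $\cL_0=\partial_t$. For $i\ge1$ let $\cL_i$ act as $\cL_{X_i}$ on vector fields and as $X_i$ on scalars.

Fix a smooth function $d$ on $\overline\Omega$, positive in $\Omega$, which is a positive smooth multiple of $y_1$ in side charts and of $y_1y_2$ in corner charts. The fields $d\,\partial_j$ are tangential, and $|X_id|\le Cd$.

If $v\in H^1$ is tangential and $X_i\dv v\in L^2$, then $\cL_iv$ has zero normal trace. Indeed, $X_i\wedge v\in H^1_0$, and $(\dv v)X_i$ is the limit in $H(\dv)$ of its products with $1-\chi(d/\eta)$ as $\eta\to0$.

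At a right corner, a $C^1$ tangential field vanishes and has diagonal gradient in the frame of the two sides. Hence
\begin{equation}\label{right}
\curl v=\{v,w\}=0\quad\text{at right corners, for $C^1$ tangential fields }v,w .
\end{equation}

Let $\cD^k_\sigma$ be the Hilbert space of tangential $v\in L^2$ with $\dv v,\curl v\in H^{k-1}_\sigma$, with the graph norm. The next proposition is proved in the Appendix.

\begin{prop}\label{ell}
(1) For any angles in $(0,\pi)$, $\cD^1_0$ embeds continuously in $H^1$.

(2) For any such angles, let $k\ge1$, $0<\sigma<1$ and $k+\sigma\notin(\pi/\omega_n)\mathbb Z$ for all $n$. Then $\cD^k_\sigma\cap H^k_\sigma$ is closed and of finite codimension in $\cD^k_\sigma$, and the two norms are equivalent on it.

(3) Assume $\omega_n\in\cA_K$, \eqref{sigma} and $1\le k\le K$. Let $v\in\cD^k_\sigma$. If $k\ge2$, assume that $r^{-1-\sigma}\curl v\in L^2$ near each right corner. Then $v\in H^k_\sigma$.
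\end{prop}

\begin{coro}\label{hodge}
Let $1\le k\le K$. Let $v$ be tangential, with all $\partial_t^jv\in L^\infty L^2$ and $\dv v,\curl v\in\cS^{k-1}$. If $k\ge2$, assume $\curl v=0$ at right corners. Then $v\in\cS^k$ and
\[
\|\nabla v\|_{\mu,k-1}\le C_\mu\Big(\|\dv v\|_{\mu,k-1}+\|\curl v\|_{\mu,k-1}+\sum_{j\le\mu}\|\partial_t^jv\|\Big).
\]
For $k=1$ this also holds with $\sigma=0$.
\end{coro}

\begin{proof}
Apply Proposition \ref{ell}, at each order up to $k$, to $\cL^\alpha v$, by induction on the number of spatial letters in $\alpha$. By \eqref{divcurlL}, the commutator terms are controlled by the previous steps. So is $\|\cL^\alpha v\|$ if $\alpha$ has a spatial letter.

It remains to check the condition at a right corner when $k\ge2$. For $\partial_t^jv$ it follows from \eqref{hardy}. Suppose that $w=\cL^\alpha v\in H^2_\sigma$. Then $w=P+O(r^{1+\sigma})$ by \eqref{hardy} and rescaling, so tangency forces $P$ to be linear with diagonal matrix. By \eqref{hardy} again, each term of $\curl\cL_iw$ in \eqref{divcurlL} lies in $r^{1+\sigma}L^2$.
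\end{proof}

\subsubsection{Formulation of the linearized problem}

Let $\Gamma(v,w)=\sum_\ell\varphi_\ell\,(y')^{-1}y''(v,w)$, where $y$ is the $\ell$-th chart. This bilinear map is symmetric. Moreover $v\cdot\nabla w+\Gamma(v,w)$ is tangential whenever $v$ and $w$ are, because $y'(v\cdot\nabla w)+y''(v,w)=v\cdot\nabla(y'w)$. As in \cite{GW}, we define $L(Z)z=F$ by
\begin{equation}\label{lin}
\begin{cases}
\rho Du-B\cdot\nabla b+\nabla q=F_1,\\
Db-B\cdot\nabla u+B\dv u+\Gamma(U,b)-\Gamma(B,u)=F_2,\\
\kappa(Dq-B\cdot Db)+\dv u=F_3,\\
Ds=F_4,
\end{cases}
\end{equation}
with $\rho,\kappa$ evaluated at $Z$. The evolution equations in \eqref{MHD} are $L(z)z=0$.

With $\Sigma F=(F_1,F_2-BF_3,F_3,F_4)$, the system \eqref{lin} becomes
\begin{equation}\label{sym}
(\cP+\Lambda)z=\Sigma F,\qquad \cP=A_0D-J\,B\cdot\nabla+A_*,\qquad \Lambda z=(\nabla q,0,\dv u,0).
\end{equation}
Here $A_0$ is the matrix of the positive form $\rho|u|^2+|b|^2+\kappa(q-B\cdot b)^2+s^2$, $Jz=(b,u,0,0)$, and $A_*$ contains the terms with $\Gamma$. For Lipschitz $Z$ with tangential $U,B$, and $w\in H^1(I\times\Omega)$ with tangential velocity, integration by parts gives
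\begin{equation}\label{L2}
\frac{d}{dt}\langle A_0w,w\rangle\le C\int_\Omega|w|\,(|w|+|L(Z)w|)\,dx .
\end{equation}
The same computation on cones gives finite speed of propagation.

By \eqref{divcurlL}, $\Lambda\cL_i=\tilde\cL_i\Lambda$, where both $\cL_i$ and $\tilde\cL_i$ differ from $X_i$ by a smooth matrix. Thus $z_\alpha=\cL^\alpha z$ satisfies
\begin{equation}\label{comm}
(\cP+\Lambda)z_\alpha=\tilde\cL^\alpha\Sigma F+R_\alpha,\qquad R_\alpha=(\cP\cL^\alpha-\tilde\cL^\alpha\cP)z .
\end{equation}

Next let $\zeta=\curl u$ and $j=\curl b$. The first two equations of \eqref{lin} give
\begin{align}
\rho D\zeta-B\cdot\nabla j&=\curl F_1-\rho\{U,u\}+\{B,b\}-\nabla\rho\wedge Du,\label{c1}\\
Dj-B\cdot\nabla\zeta-B\wedge\nabla\dv u&=\curl F_2-\{U,b\}+\{B,u\}-\curl B\,\dv u\notag\\
&\quad-\curl\big(\Gamma(U,b)-\Gamma(B,u)\big).\label{c2}
\end{align}
The first equation also gives $\nabla q-\sum_kB_k\nabla b_k=F_1-\rho Du+jB^\perp$. Inserting this in the gradient of the third, we get
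\[
\nabla\dv u=\kappa\rho D^2u-\kappa(Dj)B^\perp+Q(z)+Q(F).
\]
Substitute this in \eqref{c2}, and set
\[
a=1+\kappa|B|^2,\qquad W_\pm=\sqrt\rho\,\zeta\pm\sqrt a\,j,\qquad W=(W_+,W_-,\dv b,\nabla s).
\]
Together with the divergence of the second equation of \eqref{lin} and the gradient of the fourth, we obtain scalar transport equations
\begin{equation}\label{W}
(\partial_t+Y^i\cdot\nabla)W_i=Q(z)+Q(F)+c\,G,\qquad G=B\wedge D^2u .
\end{equation}
Here $Y^\pm=U\mp(\rho a)^{-1/2}B$, and $Y^i=U$ for the other components.

The flow of a Lipschitz tangential field preserves $\Omega$, fixes the corners, and changes $r$ and $d$ by bounded factors. If $|Y\cdot\nabla w|\le Cw$ for a positive weight $w(x)$, integration along the flow gives
\begin{equation}\label{transp}
\|wf(t)\|\le\|wf(t_0)\|+\int_{t_0}^t\big(C\|wf\|+\|w(\partial_t+Y\cdot\nabla)f\|\big)\,dt' .
\end{equation}

\subsection{A priori estimates of solutions to the linearized problem}

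\begin{theorem}\label{apriori}
Let $Z\in\cS^K$ be a background state and let $F$ be smooth. If $z\in\cS^K$ solves \eqref{lin} with $u,b$ tangential, then
\begin{equation}\label{est}
\bar E(z)\le C_1\big(E(z)(t_0)+\bar E'(z)\big)+C_2\big(T\bar E(z)+[F]\big),
\end{equation}
where $[F]=\sup_I\tn F_{m-1}+\int_I\tn F_m\,dt$.
\end{theorem}

In the proof, $\mathfrak R$ denotes any quantity of the form of the right side of \eqref{est}. It suffices to bound $\|\partial_t^mz\|$, the other $|z_\alpha|_\sigma$ with $|\alpha|=m$, and $\|\nabla z\|_\sharp$ by $\mathfrak R$.

\subsubsection{Estimates of tangential derivatives}

\begin{lemma}\label{Ralpha}
If $|\alpha|\le m-1$, then $|R_\alpha|_\sigma\le C_1E'(z)$. If $|\alpha|=m$, then $\|R_\alpha\|\le C_2E(z)$. If in addition $\alpha$ has at least two spatial letters, then $|R_\alpha|_\sigma\le C_2E(z)$.
\end{lemma}

\begin{proof}
By \eqref{leib}, $R_\alpha$ is a sum of smooth multiples of
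\[
X^{\alpha'}c\;X^{\alpha''}\partial_t^ez\quad(e=0,1)\qquad\text{and}\qquad Y_{\alpha'}\cdot\nabla X^{\alpha''}z,
\]
where $\alpha',\alpha''$ are disjoint subwords of $\alpha$ and $|\alpha''|<|\alpha|$. In the first expression, either $|\alpha'|\le m-2$, or the second factor has degree $\le2\le m-2$. So one factor is good.

For the second expression use \eqref{tang} if $|\alpha'|\le1$. Otherwise $\nabla X^{\alpha''}z$ is good, except when $|\alpha|=m$ and $|\alpha'|=2$. In that case $Y_{\alpha'}$ is bounded and $|\nabla X^{\alpha''}z|_\sigma\le E(z)$.

For $|\alpha|\le m-1$ these estimates use only $E'(Z)$ and $E'(z)$. If $\alpha$ has two spatial letters, no factor contains $m$ time derivatives, so the weight is available.
\end{proof}

\emph{Step 1. No weight.} Each $z_\alpha$ is $C^1$ up to the boundary and has tangential velocity. The energy identity for \eqref{comm}, Lemmas \ref{prod} and \ref{Ralpha}, and \eqref{iso} give
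\begin{equation}\label{t1}
\|z_\alpha\|\le\mathfrak R\qquad(|\alpha|\le m).
\end{equation}

\emph{Step 2. At least two spatial letters.} Let $|\alpha|=m$, and multiply \eqref{comm} by $r^{-2\sigma}z_\alpha$. The weight causes no difficulty for $\cP$, since $|U|+|B|\le C_1r$. The operator $\Lambda$ contributes $-\int q_\alpha u_\alpha\cdot\nabla r^{-2\sigma}$.

Since $\partial_t$ commutes with the other letters, $q_\alpha=X_iq_{\alpha'}$, where $i\ge1$ and $\alpha'$ still has a spatial letter. Thus $|q_\alpha|\le Cr|\Lambda z_{\alpha'}|$, and the contribution is at most $C|\Lambda z_{\alpha'}|_\sigma|z_\alpha|_\sigma$. The equation \eqref{comm} for $\alpha'$ does not contain $\partial_t^mz$, so it gives $|\Lambda z_{\alpha'}|_\sigma\le C_2(E(z)+\tn F_m)$. Therefore
\begin{equation}\label{t2}
|z_\alpha|_\sigma\le\mathfrak R .
\end{equation}

\emph{Step 3. Exactly one spatial letter.} Fix $t$ and $i\ge1$. Put $v=\cL_i\partial_t^{m-2}z$ and $g=\partial_t^{m-1}z$, so that $\partial_tv=\cL_ig$. By \eqref{comm}, Lemma \ref{Ralpha}, \eqref{t1} and \eqref{t2},
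\[
A_0\partial_tv+\Lambda v=\Theta,\qquad |\Theta|_\sigma+\|\Lambda g\|+|g|_\sigma\le\mathfrak R .
\]
The source terms here are controlled by $\|\Sigma F\|^*_{m-1}\le C_2\tn F_{m-1}$.

Denote components by subscripts. By \eqref{cartan},
\[
\Lambda v\cdot\partial_tv=(X_iv_q)\dv g_u+\nabla v_q\cdot\nabla^\perp(X_i\wedge g_u)+(X_ig_q)\dv v_u .
\]
Integrate against $r^{-2\sigma}$. Since $X_i\wedge g_u$ vanishes on $\partial\Omega$, the middle term gives $-\int(X_i\wedge g_u)\nabla v_q\cdot\nabla^\perp r^{-2\sigma}$. Using $|X_i|\le Cr$, we obtain
\[
\Big|\int r^{-2\sigma}\Lambda v\cdot\partial_tv\Big|\le C|\Lambda v|_\sigma\big(\|\Lambda g\|+|g|_\sigma\big)\le\big(|\partial_tv|_\sigma+\mathfrak R\big)\mathfrak R .
\]
Testing the equation for $v$ with $r^{-2\sigma}\partial_tv$ now gives $|\partial_tv|_\sigma\le\mathfrak R$. Hence \eqref{t2} holds for every word of length $m$ that has a spatial letter.

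\subsubsection{Estimates of normal derivatives}

\emph{Step 1. The source $G$.} Write $\mathfrak e$ for quantities $C_2(E(z)+\tn F_m)$. We claim that $\|G\|_\sharp\le\mathfrak e$.

Let $w=D^2u$. Lemma \ref{prod}(2),(3) gives $\|w\|^*_{m-2}+\|G\|_{m-2}\le\mathfrak e$. It remains to estimate $\nabla G$ in $\|\cdot\|_{m-3,K-2}$. Multiplication by $\nabla Z$ is bounded in this norm, since only good derivatives of $Z$ occur. By \eqref{cartan},
\[
\nabla^\perp G=B\cdot\nabla w-w\cdot\nabla B+(\dv B)w-(\dv w)B .
\]
The first three terms are bounded by $C_2\|w\|^*_{m-2}$, using Lemma \ref{prod}(3) for the first. For the last, with summation over $i,k$,
\[
\dv w=D^2\dv u+D(\partial_iU_k\,\partial_ku_i)+\partial_iU_k\,\partial_kDu_i .
\]
The last two terms are bounded by $C_2(\|Q(z)\|_\sharp+\|Du\|^*_{m-1})\le\mathfrak e$. The third equation of \eqref{lin} gives $\|\dv u\|^*_{m-1}\le\mathfrak e$. Hence
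\[
\|B\,D^2\dv u\|_{m-3}\le C_2\|D^2\dv u\|^*_{m-3}\le\mathfrak e,
\]
and the claim follows.

\emph{Step 2. The transported quantities.} Apply a good derivative to \eqref{W}. In the commutator, given by \eqref{leib}, only good derivatives fall on $Y^i$. Terms with $\beta'\ne0$ are estimated directly. Terms with $\beta'=0$ and $1\le|\alpha'|\le m-3$ are estimated by \eqref{tang}. If $|\alpha'|=m-2$, the other factor is $\nabla W_i$. In all cases the weighted norm is at most $C_2\|W\|_\sharp\le C_2E(z)$. Lemma \ref{prod}(1), Step 1 and \eqref{transp} with $w=r^{-\sigma}$ yield $\|W\|_\sharp\le\mathfrak R$.

\emph{Step 3. The gradient.} Let $\mu\in\{0,\frac12,\dots,m-\frac32\}$, and let norms with a negative index be zero. By Corollary \ref{hodge} and \eqref{right},
\[
\|\nabla z\|_{\mu,K-1}\le C_1\big(\|W\|_\sharp+\|\Lambda z\|_{\mu,K-1}+E'(z)\big).
\]
Differentiate $\Lambda z=\Sigma F-\cP z$. Only good derivatives fall on the coefficients. In the terms where no derivative falls on $Y$, use \eqref{tang}. Then every derivative of $z$ that occurs has degree $\le\mu+1$ and order $\le K$, so
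\[
\|\Lambda z\|_{\mu,K-1}\le C_1\big(\|\nabla z\|_{\mu-\frac12,K-1}+E'(z)+\tn F_{m-1}\big).
\]
Induction on $\mu$ gives $\|\nabla z\|_\sharp\le\mathfrak R$. This proves Theorem \ref{apriori}.\qed

\section{Solvability of the linearized problem}

We impose on the source the conditions
\begin{equation}\label{Fc}
F\in\cS^K,\qquad F_2\text{ is tangential},\qquad \curl F_1=0\text{ at right corners}.
\end{equation}
They hold for $F=L(Z)w$ whenever $Z\in\cS^K$ is a background state and $w$ is smooth with tangential velocity and magnetic field. This follows from the property of $\Gamma$, \eqref{c1} and \eqref{right}.

\begin{theorem}\label{linear}
Let $Z\in\cS^K$ be a background state. Let $F$ satisfy \eqref{Fc} and vanish for $t\le t_1$, where $t_1>t_0$. Then \eqref{lin} has a solution $z\in\cS^K$ that vanishes for $t\le t_1$ and has $u,b$ tangential.
\end{theorem}

The constants in this section may depend on all norms of $Z$ and $F$.

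\subsection{Well-posedness in tangential spaces}

The operator $\Lambda$ is skew-adjoint on the domain $\operatorname{Dom}\Lambda$ given by $u\in H_0(\dv)$ and $q\in H^1$. Let $n_l(f)=\sum_{|\alpha|\le l}\|X^\alpha f\|$. Let $\mathcal H$ consist of the $f$ that vanish for $t\le t_1$ and have every $n_l(f)$ bounded on $I$.

\begin{prop}\label{conormal}
Let $\cP=A_0\partial_t+\sum_{i\ge1}A_iX_i+A_*$, with $A_0,A_i$ symmetric and $A_0$ uniformly positive. Suppose that all derivatives $X^\alpha$ of the coefficients are bounded. For $f\in\mathcal H$ there is $z\in\mathcal H$ with $(\cP+\Lambda)z=f$, all $\cL^\alpha z\in L^\infty(I;\operatorname{Dom}\Lambda)$, and
\begin{equation}\label{nl}
n_l(z)(t)\le C_l\int_{t_0}^tn_l(f)\,dt' .
\end{equation}
The constants depend only on the stated bounds for the coefficients.
\end{prop}

\begin{proof}
For a solution with this regularity, \eqref{nl} follows from the energy identity for the analogue of \eqref{comm}, since $\|R_\alpha\|\le Cn_{|\alpha|}(z)$.

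\emph{The case $\cP=A_0\partial_t$.} Replace $\Lambda$ by its bounded spectral truncations and solve the resulting ordinary differential equation. Energy estimates bound all time derivatives uniformly. A weak limit gives a unique solution with all $\partial_t^jz\in L^\infty(I;\operatorname{Dom}\Lambda)$. Only the time derivatives of $f$ are used here.

Let $\Phi_h$ be the flow of $X_i$, $i\ge1$. Let $P_h$ act on scalars by composition with $\Phi_h$, and on vectors by $v\mapsto\det\Phi_h'\,(\Phi'_h)^{-1}v\circ\Phi_h$. This group has generator $\cL_i$ and preserves $\operatorname{Dom}\Lambda$. Moreover $\Lambda P_h=\tilde P_h\Lambda$, where $\tilde P_h$ is composition with $\Phi_h$ followed by a smooth matrix $\mathrm{Id}+O(h)$. Thus $(P_hz-z)/h$ solves the same problem with source
\[
h^{-1}(\tilde P_hf-f)+h^{-1}(A_0P_h-\tilde P_hA_0)\partial_tz .
\]
This source and its time derivatives are bounded in $L^\infty L^2$, uniformly in $h$. In the limit, $\cL_iz$ is the solution with source $\tilde\cL_if+A'\partial_tz$, where all $X^\alpha A'$ are bounded. Induction on the number of spatial letters gives the claim.

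\emph{The general case.} Replace each $X_i$, $i\ge1$, in $\cP$ by
\[
X_i^\eta f=\frac{f\circ\Phi_\eta-f\circ\Phi_{-\eta}}{2\eta}=\frac1{2\eta}\int_{-\eta}^\eta(X_if)\circ\Phi_h\,dh .
\]
For fixed $\eta$ this operator is bounded in every norm $n_l$. So the new problem is solved by iteration, using the first case and \eqref{nl}.

A change of variables gives $|\langle A_iX_i^\eta f,f\rangle|\le C\|f\|^2$. The field $(\Phi_h)_*X_j-X_j$ is $h$ times a smooth tangential field. Hence $\|[X^\alpha,X_i^\eta]f\|\le Cn_{|\alpha|}(f)$ and $n_l(X_i^\eta f)\le Cn_{l+1}(f)$. These bounds are uniform in $\eta$, so \eqref{nl} is too. A weak limit is the required solution.
\end{proof}

\subsection{Normal regularity}

\begin{proof}[Proof of Theorem \ref{linear}]
\emph{Step 1. A solution with all $X^\alpha z\in L^\infty H^1$.} For small $\eta>0$, define $Z^\eta$ by multiplying $U$ and $B$ by $1-\chi(r/\eta)$. Since $X^\alpha(U,B)=O(r)$, all $X^\alpha Z^\eta$ are Lipschitz uniformly in $\eta$. Proposition \ref{conormal} solves $L(Z^\eta)z=F$, with uniform bounds for all $n_l(z)$ and $n_l(\Lambda z)$.

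Where $U=B=0$, the right side of \eqref{W} involves $z$ only through $W$, $z$ and $\partial_tz$. Therefore $\mathbf W=(X^\alpha W)_{|\alpha|\le l}$ satisfies, in the interior,
\begin{equation}\label{bfW}
|(\partial_t+Y^i\cdot\nabla)\mathbf W_i|\le C|\mathbf W|+C\,1_{\{r\ge\eta\}}\sum_{|\alpha|\le l}|X^\alpha\nabla z|+g,
\end{equation}
with $C$ and $\|g\|_{L^\infty L^2}$ independent of $\eta$.

The gradient of a plane field is determined by its divergence, its curl and its derivative in one direction. So on $\{r\ge\eta\}$ the sum in \eqref{bfW} is at most $C_\eta|\mathbf W|$ plus a function in $L^\infty L^2$. We know that $d\,\mathbf W\in L^\infty L^2$. Apply \eqref{transp} with $w=d/(d+h)$, use Gronwall's lemma, and let $h\to0$. This gives $\mathbf W\in L^\infty L^2$.

All $X^\alpha z$ are now $H^1$ away from the corners. By the local part of Lemma \ref{emb} they are continuous up to the sides, and so is $\dv u$, by the third equation of \eqref{lin}. On a side, the normal component of the second equation reads
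\[
D(b\cdot\nu)+(\Gamma(U,\nu)\cdot\nu)\,b\cdot\nu=0 .
\]
Hence $b$ is tangential. Corollary \ref{hodge} with $k=1$, $\sigma=0$ gives $n_l(\nabla z)\le C(1+\|\mathbf W\|)$, uniformly in $\eta$. Now \eqref{bfW} bounds $n_l(\nabla z)$ uniformly. Letting $\eta\to0$, we obtain a solution of \eqref{lin} with $u,b$ tangential and all $X^\alpha z\in L^\infty H^1$. In particular $z\in\cS^0$.

\emph{Step 2. From $\cS^{k-1}$ to $\cS^k$, for $1\le k\le K$.} Suppose that $z\in\cS^{k-1}$. By \eqref{tang} and \eqref{leib}, the operators $Y\cdot\nabla$ preserve $\cS^{k-1}$. Hence $\nabla q,\dv u,G\in\cS^{k-1}$.

Using the Neumann and Dirichlet Laplacians, define the tangential field
\[
\mathsf H(f,g)=\nabla\Delta_N^{-1}(f-\bar f)+\nabla^\perp\Delta_D^{-1}g,
\]
where $\bar f$ is the mean of $f$. By Corollary \ref{hodge}, the fields $u^\flat=u-\mathsf H(0,\zeta)$ and $b^\flat=b-\mathsf H(\dv b,j)$ belong to $\cS^k$. In the terms $Q(z)$ of \eqref{W} substitute
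\[
\nabla u=\nabla\mathsf H(0,\zeta)+\nabla u^\flat,\qquad \nabla b=\nabla\mathsf H(\dv b,j)+\nabla b^\flat,
\]
and express $\zeta,j$ through $W_\pm$. The system becomes
\begin{equation}\label{volt}
W=\mathcal T(\mathcal MW+g),\qquad g\in\cS^{k-1}.
\end{equation}
Here $\mathcal T$ solves the transport equations with zero initial value, and $\mathcal M$ is linear and bounded on $L^2(\Omega)$ at each time.

Let $\cS_\circ$ be the space of vectors in $\cS^{k-1}$ that vanish for $t\le t_1$ and, if $k\ge2$, whose $\pm$ components vanish at right corners. We claim that $g\in\cS_\circ$, that $\mathcal T$ and $\mathcal M$ preserve $\cS_\circ$, and that for every integer $\mu$
\begin{equation}\label{TM}
\|\mathcal Tf(t)\|_{\mu,k-1}\le C_\mu\int_{t_0}^t\|f\|_{\mu,k-1}\,dt',\qquad \|\mathcal Mf\|_{\mu,k-1}\le C_\mu\|f\|_{\mu,k-1}.
\end{equation}

For $\mathcal T$, all $Y_{\alpha'}$ are Lipschitz and have bounded derivatives up to order $K-1$. By \eqref{leib}, the commutators are bounded pointwise by derivatives of the same component that occur in the norm. Integration along the flow gives the first bound.

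For $\mathcal M$, Corollary \ref{hodge} reduces the bound to multiplication by functions in $\cS^{K-1}$. Their derivatives of order $\le K-2$ are bounded. A derivative of order $K-1$ can occur only if $k=K$. It then multiplies a derivative $X^{\alpha''}$ of the other factor with $|\alpha''|\le\mu-2$, which is bounded by Lemma \ref{emb}.

Finally let $k\ge2$. By \eqref{c1} and \eqref{c2}, every source term for $W_\pm$ contains one of the following factors: $\curl F_1$, $\curl F_2$, $\curl B$, $W_\pm$, a bracket of two tangential fields, or a component of $U,B,u,b,\partial_tu$. After the substitution, for $W\in\cS_\circ$, the fields in the brackets belong to $\cS^k$. So all these factors vanish at right corners, by \eqref{Fc} and \eqref{right}, and the other factors are continuous. The flows fix the corners, so $\mathcal T$ preserves this vanishing. The claim follows.

By \eqref{TM}, the Picard iterates for \eqref{volt}, started at zero, converge in $\cS^{k-1}$. They also converge in $L^\infty L^2$ to its unique solution there, which is $W$. Thus $W\in\cS_\circ$, and Corollary \ref{hodge} gives $z\in\cS^k$.
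\end{proof}

\section{Proof of Theorem \ref{main}}

Let $z_{(j)}\in H^{m-j}$, $0\le j\le m$, be the initial time derivatives of $z$ computed from the equations, with $z_{(0)}=z_0$. For $j\le m-1$ the field $b_{(j)}$ is tangential, since $\partial_tb=-\cL_ub$ and commutators of tangential fields are tangential. Fix a constant state $\bar z=(0,0,\bar p,\bar s)$. For bounded data, $\|z_{(j)}\|_{H^{m-j}}\le C\|z_0-\bar z\|_{H^m}$ when $j\ge1$.

\begin{lemma}\label{lift}
There is $z^a\in\bigcap_{j\le m}C^j([0,1];H^{m-j})$, smooth on $(0,1]\times\overline\Omega$ and with tangential velocity and magnetic field, such that
\[
\partial_t^jz^a(0)=z_{(j)}\ \ (j\le m),\qquad \tn{z^a-\bar z}_m\le C\|z_0-\bar z\|_{H^m},\qquad \tn{z^a(t)}_{m+1}=o(t^{-1})\ \ (t\to0).
\]
\end{lemma}

\begin{proof}
Subtract $\bar z$, localize, and take components in the charts. It suffices to lift scalars $f_j\in H^{m-j}$. For a normal component we must also preserve vanishing on one coordinate line, say $y_1=0$, which holds for $j\le m-1$. Extend the $f_j$ to $\R^2$ by higher order reflections, first in $y_2$, so that this vanishing persists. Set
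\[
\hat f(t,\xi)=\chi(t\langle\xi\rangle)\sum_{j\le m}\frac{t^j}{j!}\hat f_j(\xi).
\]
We have $|\partial_t^i(t^j\chi(t\langle\xi\rangle))|\le C\langle\xi\rangle^{i-j}1_{\{t\langle\xi\rangle\le2\}}$. By dominated convergence, $f$ has the required continuity, initial values and bound, and $\tn f_l=o(t^{m-l})$ for $l>m$.

For a normal component let $g=f|_{y_1=0}$. The inequality $\|h|_{y_1=0}\|^2\le2\|h\|\|\partial_1h\|$ gives
\[
\|\partial_{t,y_2}^lg(t)\|_{L^2(\R)}=o(t^{m-l-1/2})
\]
for $l=m,m+1$. The derivatives of $g$ of lower order vanish at $t=0$, so integration in time extends this to $l<m$. Hence $\tn{\chi(y_1/t)g}_l=o(t^{m-l})$ for $l\le m+1$, and the corresponding $O$-bounds are linear in the data. The function $f-\chi(y_1/t)g$ is the required lift.
\end{proof}

For small $t$, the residual $f^a=L(z^a)z^a$ lies in $\bigcap_jC^jH^{m-1-j}$, and $\partial_t^jf^a(0)=0$ for $j\le m-1$. Also $\tn{f^a}_m\le C(1+\tn{z^a}_{m+1})$. Thus $\tn{f^a}_l=o(t^{m-1-l})$ for all $l\le m$. Put
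\[
I=[\varepsilon,T],\qquad F^\varepsilon=\chi\Big(\frac{t}{2\varepsilon}\Big)f^a .
\]
On $I$ this source is supported in $[\varepsilon,4\varepsilon]$, so $[F^\varepsilon]\to0$ as $\varepsilon\to0$.

\medskip
\emph{Uniform bounds.} Let $N=\sup_{[0,1]}E(z^a-\bar z)\le C\|z_0-\bar z\|_{H^m}$, and let $N_0\ge N$ be uniform over the data considered. Fix a compact neighbourhood $\mathcal K$ of their range in the state space. Let $\mathcal B$ be the set of background states $Z\in\cS^K$ on $I$ with
\[
Z=z^a\ \text{ for }t\le2\varepsilon,\qquad \bar E(Z-\bar z)\le R .
\]
Lemma \ref{small} gives $\bar E'(Z-z^a)\le\delta_T(R+N_0)$ for any function with these two properties. So if $T$ is small in terms of $R$, such a function takes values in $\mathcal K$, and $\bar E'(Z)$ has a bound independent of $R$. This fixes $C_1$.

For $Z\in\mathcal B$, the source $F^\varepsilon-L(Z)z^a$ satisfies \eqref{Fc} and vanishes for $t\le2\varepsilon$. Theorem \ref{linear} therefore gives $z\in\cS^K$ with $L(Z)z=F^\varepsilon$, with $u,b$ tangential, and with $z=z^a$ for $t\le2\varepsilon$. Since $L(Z)\bar z=0$, Theorem \ref{apriori} and Lemma \ref{small} give
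\[
\bar E(z-\bar z)\le C_1N+(C_1\delta_T+C_2T)\bar E(z-\bar z)+C_2[F^\varepsilon].
\]
We may assume $C_1\ge1$. Choose $R=2C_1N_0+1$, which fixes $C_2$. Then choose $T$, independent of $\varepsilon$, with $C_1\delta_T+C_2T\le\frac12$. For small $\varepsilon$,
\[
\bar E(z-\bar z)\le2C_1N+2C_2[F^\varepsilon]\le R .
\]
So $Z\mapsto z$ maps $\mathcal B$ to itself.

\medskip
\emph{Passage to the limit.} Iterate this map, starting from $z^a$. The iterates $z^n$ are uniformly Lipschitz, so $|L(z^n)(z^{n+1}-z^n)|\le C|z^n-z^{n-1}|$. By \eqref{L2} they converge in $L^\infty L^2$, hence uniformly, to a solution of $L(z^\varepsilon)z^\varepsilon=F^\varepsilon$. Extend $z^\varepsilon$ by $z^a$ to $[0,\varepsilon]$. As $\varepsilon\to0$, a subsequence converges uniformly, and its derivatives converge weakly. The limit solves $L(z)z=0$ and \eqref{ibc} on $[0,T]$, and
\begin{equation}\label{linbound}
\bar E(z-\bar z)\le C\|z_0-\bar z\|_{H^m}.
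\end{equation}

By Lemma \ref{emb}, $z(t)$ and $\partial_tz(t)$ stay in compact subsets of $C^1(\overline\Omega)$ and $C(\overline\Omega)$. Both are continuous in $L^2$, so $z\in C^1([0,T]\times\overline\Omega)$. The equation $\partial_t\dv b+\dv(u\dv b)=0$ gives $\dv b=0$. Lemma \ref{prod}(1) transfers the regularity to $p$, which proves \eqref{reg}. Assertions (1) and (2) are the cases $K=2$ and $K=[m/2]$.

\medskip
\emph{Uniqueness.} Let $\tilde z$ be another solution, $w=\tilde z-z$ and $e=\langle A_0w,w\rangle$. By \eqref{L2},
\[
e'\le C\int_\Omega(1+|\partial_{t,x}\tilde z|)|w|^2dx .
\]
This gives $w=0$ if $\tilde z$ is Lipschitz. If $\tilde z\in\cY^4_*$, we use Yudovich's argument \cite{Yu}. The function $w$ is bounded and $\partial_{t,x}\tilde z\in L^\infty H^1$, so $\|\partial_{t,x}\tilde z\|_{L^l}\le C\sqrt l$ for $l\ge2$. Hence $e'\le C\sqrt l\,e^{1-1/l}$ and $e(t)\le(Ct/\sqrt l)^l$, which tends to zero as $l\to\infty$.\qed

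\section{Proof of Theorem \ref{sharp}}

Place the corner in question at the origin. Let $\omega$ be its angle, $\lambda=\pi/\omega$ and $\bar z=(0,0,\bar p,\bar s)$. In case (2) all angles lie in $\cA_k$. We use the spaces
\[
\begin{array}{llll}
\text{case (1):}&\cD=\cD^1_\sigma,&\mathcal R=\cD\cap H^1_\sigma,&\lambda-1<\sigma<1;\\[1mm]
\text{case (2):}&\cD=\cD^{k+1}_\sigma,&\mathcal R=\cD\cap H^{k+1},&\sigma\text{ as in \eqref{sigma} with }K=k .
\end{array}
\]
Choose $\sigma$ outside the finitely many values excluded in Proposition \ref{ell}(2). Then $\mathcal R$ is closed in $\cD$, since it contains a closed subspace of finite codimension. Suppose that the set of data in the theorem is not meagre.

\medskip
\emph{Step 1. Uniform bounds.} Exhaust $\R^4\times\mathcal V$ by compact sets. Let $S_n\subset\mathcal F$ consist of the $\phi$ that have a solution on $[0,1/n]$ with values in the $n$-th compact set, with Lipschitz norm $\le n$, and, in case (2), with $L^\infty H^{k+1}$ norm $\le n$. These sets are closed by the Arzel\`a--Ascoli theorem. So some $S_n$ has an interior point $\phi_*$. By density we may take $\phi_*\in C_c^\infty(\Omega)$, say with $\phi_*=0$ for $|x|<4\tau$.

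Let $\psi\in C_c^\infty(\Omega\cap\{|x|<\tau\})$. For small $\delta>0$, $\phi_*+\delta(0,0,\psi,0)\in S_n$. By finite speed of propagation, its solution equals $\bar z$ for $2\tau<|x|<3\tau$ and $t\le T'$, with $T'>0$ independent of $\psi$ and $\delta$. Replace it by $\bar z$ for $|x|\ge3\tau$. We obtain solutions $z^\delta$ with data $\bar z+\delta(0,0,\psi,0)$, bounded uniformly in the same norms. The transport equations for $b$, $s$ and the vorticity give $b^\delta=0$, $s^\delta=\bar s$ and $\curl u^\delta=0$.

\medskip
\emph{Step 2. Bounds of size $\delta$.} For $\vartheta\in C_c^\infty(0,T')$ put $f_\vartheta=\int\vartheta f\,dt$. After decreasing $T'$, independently of $\psi$, we claim that
\begin{equation}\label{delta}
\|z^\delta-\bar z\|_{H^1((0,T')\times\Omega)}+\|u^\delta_\vartheta\|_{\cD}\le C\delta .
\end{equation}

In case (2), uniqueness and \eqref{linbound} with $K=k$, $m=2k$ give $\bar E(z^\delta-\bar z)\le C\delta$. Since $\dv u^\delta=-\kappa Dp^\delta$, Lemma \ref{prod} gives $\|\dv u^\delta\|_{H^k_\sigma}\le C\|\dv u^\delta\|^*_{m-1}\le C\delta$. This proves \eqref{delta}.

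In case (1), apply \eqref{L2} to $z^\delta-\bar z$, to $z^\delta-z^\delta(0)$ and to $z^\delta(\cdot+h)-z^\delta$. This gives
\[
\|z^\delta-\bar z\|\le C\delta,\qquad \|z^\delta(t+h)-z^\delta(t)\|\le C\|z^\delta(h)-z^\delta(0)\|\le Ch\delta .
\]
So $\|\partial_tz^\delta\|\le C\delta$. Since $|u^\delta\cdot\nabla z^\delta|\le C|u^\delta|$, the equations bound $\nabla p^\delta$ and $\dv u^\delta$ by $C\delta$ in $L^2$. Proposition \ref{ell}(1) then gives $\|z^\delta-\bar z\|_{L^\infty H^1}\le C\delta$. With $\ell=\log(\rho/\bar\rho)$, the continuity equation reads
\[
\dv u^\delta_\vartheta=\ell_{\vartheta'}-(u^\delta\cdot\nabla\ell)_\vartheta .
\]
As $\nabla\ell$ is bounded and $H^1\subset H^0_\sigma$, \eqref{delta} follows.

\medskip
\emph{Step 3. Linearization.} By \eqref{delta}, $\delta^{-1}(u^\delta,p^\delta-\bar p)$ converges weakly to the solution of
\[
\bar\rho\,\partial_t\dot u+\nabla\dot p=0,\qquad \bar\kappa\,\partial_t\dot p+\dv\dot u=0,\qquad \dot u\cdot\nu=0,\qquad (\dot u,\dot p)|_{t=0}=(0,\psi).
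\]
Since $u^\delta_\vartheta\in\mathcal R$ and $\mathcal R$ is closed, $\dot u_\vartheta\in\mathcal R$.

For every $\vartheta$ we have
\[
\nabla\dot p_\vartheta=\bar\rho\,\dot u_{\vartheta'},\qquad \dv\dot u_\vartheta=\bar\kappa\,\dot p_{\vartheta'},\qquad \curl\dot u_\vartheta=0 .
\]
Conservation of energy and repeated use of Proposition \ref{ell} bound $(\dot u_\vartheta,\dot p_\vartheta)$ by $C_\vartheta\|\psi\|$ in $H^1$, and in case (2) in $H^k_\sigma$. Hence $\psi\mapsto\dot u_\vartheta$ is continuous from $L^2$ to $\cD$. So $\dot u_\vartheta\in\mathcal R$ for every $\psi\in L^2(\Omega\cap\{|x|<\tau\})$.

Now let $h\in H^1$ satisfy, near the corner,
\begin{equation}\label{h}
\Delta h=\gamma=\text{const},\qquad \partial_\nu h=0\ \text{ on the sides}.
\end{equation}
Take $\psi$ to be a cutoff of $h$. By finite speed of propagation, $\dot u=-t\nabla h/\bar\rho$ and $\dot p=h+\gamma t^2/(2\bar\rho\bar\kappa)$ near the corner for small $t$. Choose $\vartheta\ge0$, $\vartheta\not\equiv0$, supported at such times. We conclude that near the corner $\nabla h\in H^1_\sigma$ in case (1), and $\nabla h\in H^{k+1}$ in case (2). It remains to contradict this.

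\medskip
\emph{Step 4. Noninteger $\lambda$.} Take a Jordan subdomain that agrees with $\Omega$ near $0$. Let $\Psi$ map it conformally onto the upper half-plane, with $\Psi(0)=0$. At a corner of angle $\pi/\lambda$ between smooth arcs, $|\Psi'|$ is comparable to $r^{\lambda-1}$ \cite[Theorem 3.9]{Po}. So $h=\operatorname{Re}\Psi$ satisfies \eqref{h} with $\gamma=0$, and $|\nabla h|\asymp r^{\lambda-1}$.

In case (1) this contradicts \eqref{hardy}, because $0<\lambda-1<\sigma$. In case (2) with $\lambda\notin\mathbb N$ we have $k-1<\lambda-1<k$. This contradicts Taylor's formula, because $H^{k+1}\subset C^{k-1,\theta}$ for every $\theta<1$.

\medskip
\emph{Step 5. Integer $\lambda$.} Put $l=k+1$. Either $\omega=\pi/l$ with $l\ge3$, or $\omega=\pi/2$ with $l=4$. Take a domain with one corner, bounded near $0$ by the ray of argument $\omega$ and the curve $x_2=x_1^{l-1}$, $x_1\ge0$. If $\omega=\pi/l$, let $h$ solve a Neumann problem whose right side equals $2$ near $0$. If $\omega=\pi/2$, let $h=\operatorname{Re}\Psi$.

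Suppose that $v=\nabla h\in H^l$ near $0$, and let $P$ be its Taylor polynomial of degree $l-2$. Since $v=O(r)$, tangency gives $v_2=O(x_1^{l-1})$ on the curve. So $P$ is tangent to both sides of the straight sector of angle $\omega$. Also $\dv P=\gamma$ and $\curl P=0$. By \eqref{poly} below, $P=x$ in the first case. In the second, $P=c_0(x_1,-x_2)$, and $c_0\ne0$ because $|v|\asymp r$.

Put $w=v-P$. The function $f=w_1-iw_2$ is holomorphic, lies in $H^l$, and its derivatives up to order $l-2$ vanish at $0$. Let $f_\eta(\xi)=\eta^{1-l}f(\eta\xi)$ on $\eta^{-1}\Omega\cap\{|\xi|<2\}$. These domains are uniformly Lipschitz, and $\|f_\eta^{(l)}\|_{L^2}\to0$. The inequalities of Poincar\'e and Sobolev give, uniformly,
\[
f_\eta(\xi)=a_\eta\xi^{l-1}+o(1).
\]
Here $\eta a_\eta\to0$, because $f=o(r^{l-2})$.

On the ray, $\operatorname{Im}(e^{i\omega}f)=0$. As $l\omega\in\pi\mathbb N$, this forces $\operatorname{Im}a_\eta\to0$. On the curve, with tangent $\mathbf t=1+i(l-1)x_1^{l-2}$,
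\[
\operatorname{Im}(\mathbf tf)=w\wedge\mathbf t=-P\wedge\mathbf t=-c_*x_1^{l-1},
\]
where $c_*=l-2$ in the first case and $c_*=4c_0$ in the second. This forces $\operatorname{Im}a_\eta\to-c_*\ne0$, a contradiction.\qed

\appendix
\section{Proof of Proposition \ref{ell}}

We use Kondrat'ev's method \cite{Ko}. Away from the corners, the assertions follow from classical regularity for the div-curl system with zero normal trace.

Near a corner of angle $\omega$, map $\Omega$ to the sector $\{0<\theta<\omega\}$ by a smooth diffeomorphism whose differential at the corner is a rotation, and push $v$ forward. The field stays tangential. The operator $\mathsf D=(\dv,\curl)$ differs from its flat version $\mathsf D_0$ by an operator with smooth coefficients, and
\[
|(\mathsf D-\mathsf D_0)v|\le C(r|\nabla v|+|v|).
\]
Let $V^k_a$ consist of the functions with $r^{|\beta|-a}\partial^\beta f\in L^2$ near the corner for $|\beta|\le k$. Classical regularity on rescaled dyadic annuli shows that, for tangential $v$,
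\begin{equation}\label{loc}
v\in V^0_a,\quad \mathsf Dv\in V^{k-1}_{a-1}\quad\Longrightarrow\quad v\in V^k_a .
\end{equation}
Let $\mathcal E=(\pi/\omega)\mathbb Z$ and $\mathbf s_\mu=r^{\mu-1}(\cos\mu\theta\,e_r-\sin\mu\theta\,e_\theta)$.

\begin{lemma}\label{shift}
Let $a'<a\le a'+1$ with $a,a'\notin\mathcal E$. If $v\in V^1_{a'}$ is tangential and $\mathsf Dv\in V^0_{a-1}$, then
\[
v-\sum_{\mu\in\mathcal E\cap(a',a)}c_\mu\mathbf s_\mu\in V^0_a,
\]
with coefficients $c_\mu$ that depend linearly on $v$.
\end{lemma}

\begin{proof}
We have $\mathsf D_0v\in V^0_{a-1}$. Cut $v$ off, and put $\tau=\log r$, $f=rv_r$ and $g=rv_\theta$. Then
\[
r^2\mathsf D_0v=(\partial_\tau f+\partial_\theta g,\ \partial_\tau g-\partial_\theta f)\in e^{a\tau}L^2\cap e^{a'\tau}L^2,
\]
with respect to $d\tau\,d\theta$, and $g=0$ on both sides. Expand $f=\sum f_j\cos\mu_j\theta$ and $g=\sum g_j\sin\mu_j\theta$, where $\mu_j=j\pi/\omega$. Each of $f_0$ and $f_j\mp g_j$ solves an equation $\phi'-\mu\phi=h$, with $\mu=0$ and $\mu=\pm\mu_j$ respectively.

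This equation has a unique solution in $e^{a\tau}L^2(\R)$, of norm at most $|a-\mu|^{-1}$ times that of $h$. It is obtained by integrating from $-\infty$ if $\mu<a$, and from $+\infty$ if $\mu>a$. It therefore agrees with the solution in $e^{a'\tau}L^2$ unless $a'<\mu<a$. In that case the two differ by a multiple of $e^{\mu\tau}$, which corresponds to $\mathbf s_\mu$. Parseval's identity finishes the proof.
\end{proof}

\emph{Proof of (1).} By \eqref{loc}, $v\in V^1_{-1/2}$. Apply the lemma from $-\frac12$ to $\frac12$. The only exponent crossed is $0$, and $c_0=0$ because $\mathbf s_0\notin L^2$. Use \eqref{loc}, and apply the lemma from $\frac12$ to $1<\pi/\omega$. Then \eqref{loc} gives $v\in V^1_1\subset H^1$. Continuity follows from the closed graph theorem.

\medskip
\emph{Proof of (2).} By \eqref{hardy}, finitely many linear conditions ensure that $\mathsf Dv\in V^{k-1}_{k-1+\sigma}$ at each corner. Pass from $a=1$ to $a=k+\sigma$ in finitely many steps, using Lemma \ref{shift} and \eqref{loc}, and require each coefficient $c_\mu$ to vanish. Under these finitely many conditions, $v\in V^k_{k+\sigma}\subset H^k_\sigma$.

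So the inclusion of the tangential fields of $H^k_\sigma$ into $\cD^k_\sigma$ is a bounded injection whose range has finite codimension. Its range is therefore closed, and its inverse is bounded.

\medskip
\emph{Proof of (3).} The tangential homogeneous polynomial fields of degree $l\ge1$ in the sector form a space of dimension $2l$. The operator $\mathsf D_0$ maps it into the pairs of homogeneous polynomials of degree $l-1$, which also form a space of dimension $2l$. An element of the kernel has $v_1-iv_2=c(y_1+iy_2)^l$, with $c$ real and $c\sin(l+1)\omega=0$. Hence
\begin{equation}\label{poly}
\mathsf D_0\text{ is bijective in degree }l\text{ whenever }(l+1)\omega\notin\pi\mathbb N .
\end{equation}

At an acute corner this applies for $1\le l\le k-1$. Solving degree by degree, we subtract from $v$ a tangential polynomial field so that $\mathsf Dv\in V^{k-1}_{k-1+\sigma}$. Since $\mathcal E\cap[1,k+\sigma]=\emptyset$, the argument for (2) gives $v\in H^k_\sigma$. The same argument applies at a right corner when $k=1$.

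At a right corner with $k\in\{2,3\}$, the constant term of $\mathsf Dv$ is $(c,0)$ by hypothesis. We remove it with the field $(cy_1,0)$. If $k=3$, we remove the linear term by \eqref{poly} with $l=2$. The only exponent in $[1,k+\sigma]$ is $2$, and $\mathbf s_2=(y_1,-y_2)$ is smooth. By \eqref{poly}, we can add a tangential quadratic field to $\mathbf s_2$ to obtain $\tilde{\mathbf s}$ with $\mathsf D\tilde{\mathbf s}=O(r^2)$. Cross the exponent $2$ with some $a\in(2,2+\sigma]$, and subtract $c_2\tilde{\mathbf s}$. The remainder lies in $V^0_a$, and its image under $\mathsf D$ lies in $V^{k-1}_{k-1+\sigma}$. The remaining steps cross no exponent, and they give $v\in H^k_\sigma$.\qed

\end{document}
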